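\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[A short proof of noncompactness in $\C^3$]{A short proof of noncompactness of the $\dbar$-Neumann problem on pseudoconvex domains in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dall'Ara showed that the $\dbar$-Neumann operator $N_1$ of a bounded smooth pseudoconvex domain in $\C^3$ is not compact if the boundary contains a complex curve through a point of finite regular $2$-type. We give a short proof, which consists in rescaling a Diederich--Forn\ae ss exhaustion function and using it as a weight in H\"ormander's estimate.
\end{abstract}

\maketitle

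\section{Introduction and main result}

Suppose that the boundary of a bounded smooth pseudoconvex domain contains a complex curve. Must the $\dbar$-Neumann operator $N_1$ on $(0,1)$-forms fail to be compact? The question goes back at least to the survey \cite{FS01}, which together with the book \cite{Str10} supplies the background. Its present status is as follows.

\begin{itemize}
\item[(a)] In $\C^2$ the answer is yes; see \cite{FS01} for a proof of this unpublished result of Catlin.

\item[(b)] On convex domains, compactness of $N_1$ is equivalent to the absence of complex curves from the boundary, by Fu and Straube \cite{FS98}. Zimmer \cite{Zim21} extended this to domains of bounded intrinsic geometry.

\item[(c)] \c{S}ahuto\u{g}lu and Straube \cite{SS06} obtained a positive answer when, at some point of the curve, the Levi form has only one zero eigenvalue.

\item[(d)] In $\C^3$, Dall'Ara \cite{Dal18} relaxed this condition to one of finite type.

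\item[(e)] Some hypothesis is needed. In a recent preprint, Wang, Yuan and Zhang \cite{WYZ26} construct a bounded smooth pseudoconvex domain in $\C^3$ with a disc in the boundary and with $N_1$ compact.
\end{itemize}

The purpose of this note is to give a simpler proof of (d), whose full statement is the following.

\begin{thm}[Dall'Ara]\label{main}
Let $\Omega\subseteq\C^3$ be a bounded smooth pseudoconvex domain with defining function $\rho$, and let $P$ be a point of a one-dimensional complex manifold $D\subseteq b\Omega$. Suppose that $b\Omega$ has finite regular $2$-type at $P$: there is $k_0<\infty$ such that $k\leq k_0$ whenever a germ of holomorphic immersion $h:(\C^2,0)\to(\C^3,P)$ satisfies $\rho(h(w))=O(|w|^k)$. Then $N_1$ is not compact.
\end{thm}

We compare our argument with the earlier ones.

\begin{itemize}
\item[(a)] The proof in \cite{Dal18}, the only other one we know, builds a normal form starting from a lemma of Bedford and Forn\ae ss \cite{BF81}, and then works on a two-dimensional slice. It invokes Catlin's Bergman kernel estimates in $\C^2$, Ohsawa's localization lemma, Catlin's compactness theorem, Kohn--Nirenberg regularity, the localization of compactness, and the Ohsawa--Takegoshi theorem. We use none of these results.

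\item[(b)] Apart from the basic properties of $N_1$, we quote two theorems: that of Diederich and Forn\ae ss (Theorem \ref{DF}) and that of H\"ormander (Theorem \ref{H}). Both hold on every bounded smooth pseudoconvex domain, and neither refers to type, to boundary curves or to compactness.

\item[(c)] Several ideas are borrowed. The anisotropic dilations, and the shear that raises the order of contact, come from \cite[Section 2]{Dal18}. Obtaining holomorphic functions from plurisubharmonic weights with large Hessian on a small polydisc is the method of Catlin \cite{Cat89}; Zimmer \cite{Zim21} uses embedded balls and such weights to study compactness without slicing. Diederich--Forn\ae ss functions appear in kernel estimates in, for instance, \cite{CF11}. The last step, testing a solution operator on forms $f\,d\overline z_1$, follows \cite[Section 5]{Dal18} and, through it, \cite{FS98,SS06}.
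\end{itemize}

\subsection{Structure of the paper}
The simplification comes from one observation. Rescale a Diederich--Forn\ae ss function transversally to $D$. If the complex Hessian of the limit is everywhere degenerate in the transverse directions, then the order of contact of a complex hypersurface with $b\Omega$ along $D$ can be raised. Otherwise the rescaled functions already provide the weights that H\"ormander's estimate requires. Section \ref{structure-sec} proves this alternative, Section \ref{bergman-sec} applies H\"ormander's estimate, and Section \ref{proof-sec} concludes with an integration by parts.

Integrals are taken with respect to Lebesgue measure. Constants implicit in $\lesssim$ and $\gtrsim$ do not depend on the scaling parameter $\delta$.

\section{Local structure along the curve}\label{structure-sec}

We start from the following theorem \cite{DF77}; an elementary proof is in \cite{Ran81}.

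\begin{thm}[Diederich--Forn\ae ss]\label{DF}
A bounded smooth pseudoconvex domain $\Omega\subseteq\C^n$ has a smooth defining function $\rho$ such that $-(-\rho)^\eta$ is plurisubharmonic on $\Omega$ for some $\eta\in(0,1)$.
\end{thm}

From now on $\Omega$, $D$ and $P$ are as in Theorem \ref{main}. Its hypothesis does not depend on the defining function, so we fix $\rho$ and $\eta$ as in Theorem \ref{DF}. After a translation and a permutation of the coordinates, $P=0$ and $D$ is, near $0$, a graph $\{(t,\gamma_2(t),\gamma_3(t))\}$ with $\gamma_2,\gamma_3$ holomorphic.

\begin{lem}\label{structure}
There exist an integer $m\geq1$, a ball $B\subseteq\C^3$ of radius at most $1$, a constant $C>0$ and, for every small $\delta>0$, an injective holomorphic map $\Phi_\delta:B\to\Omega$ and a smooth plurisubharmonic function $\psi_\delta<0$ on $\Omega$, such that:
\begin{enumerate}
\item[(i)] the first component of $\Phi_\delta(\zeta)$ is $\zeta_1$, and $|\det\Phi_\delta'|\equiv\delta^{m+1}$;
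\item[(ii)] $\psi_\delta\circ\Phi_\delta\geq-C$ and $i\partial\dbar(\psi_\delta\circ\Phi_\delta)\geq C^{-1}\,i\partial\dbar|\zeta|^2$ on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: a chart of maximal order.}
Consider germs of biholomorphisms $\Psi:(\C^3,0)\to(\C^3,0)$ with first component $w_1$, with $|\det\Psi'|\equiv1$, and with $\partial_{w_3}(\rho\circ\Psi)(0)\neq0$. We call $\Psi$ a \emph{chart of order $m$} if
\[
\rho(\Psi(w_1,w_2,0))=O(|w_2|^m)\qquad\text{uniformly for $w_1$ near $0$.}
\]
For $\Psi(w)=(w_1,w_2+\gamma_2(w_1),w_3+\gamma_3(w_1))$, the function $\rho\circ\Psi$ vanishes on the $w_1$-axis and has nonzero gradient at $0$. After exchanging $w_2$ and $w_3$ if necessary, this is a chart of order $1$. On the other hand, the type hypothesis applied to $h=\Psi(\cdot,\cdot,0)$ shows that no chart has order greater than $k_0$. Fix a chart $\Psi$ of the largest possible order $m$.

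For $w_1$ in a small disc $\Delta$ centered at $0$, Taylor's formula in $(w_2,w_3)$ gives
\begin{equation}\label{taylor}
\rho(\Psi(w))=r(w)+O\bigl(|w_2|^{m+1}+|w_2||w_3|+|w_3|^2\bigr),
\end{equation}
where
\[
r(w)=H(w_1,w_2)+\Re\bigl(b(w_1)w_3\bigr).
\]
Here $b$ is smooth and has no zeros on $\Delta$, and $H$ is a real-valued homogeneous polynomial of degree $m$ in $w_2,\overline w_2$, possibly zero, with coefficients smooth in $w_1$.

\smallskip
\emph{Step 2: rescaling.}
Put
\[
\Phi_\delta(\zeta)=\Psi(\zeta_1,\delta\zeta_2,\delta^m\zeta_3),\qquad
\psi_\delta(z)=-\delta^{-m\eta}(-\rho(z))^\eta+|z_1|^2-R,
\]
with $R>\sup_\Omega|z_1|^2$. The maps $\Phi_\delta$ are injective and satisfy (i), and the functions $\psi_\delta$ are negative and plurisubharmonic on $\Omega$.

The function $\rho(\Phi_\delta(\zeta))$ is jointly smooth in $(\zeta,\delta)$, also at $\delta=0$, and by \eqref{taylor} it equals $\delta^mr(\zeta)+O(\delta^{m+1})$. By Taylor's formula in $\delta$, its quotient by $\delta^m$ extends smoothly to $\delta=0$. Thus $\delta^{-m}\rho\circ\Phi_\delta\to r$, with all derivatives, on compact subsets of $\Delta\times\C^2$. Set
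\[
\Omega_0=\{\zeta\in\Delta\times\C^2\colon r(\zeta)<0\},\qquad u=-(-r)^\eta\ \text{ on }\Omega_0.
\]
Each compact subset of $\Omega_0$ is mapped into $\Omega$ by $\Phi_\delta$ when $\delta$ is small, and on it the plurisubharmonic functions $-\delta^{-m\eta}(-\rho\circ\Phi_\delta)^\eta$ converge to $u$ in $C^2$. Hence $u$ is plurisubharmonic, and $\psi_\delta\circ\Phi_\delta\to u+|\zeta_1|^2-R$ in $C^2$ on compact subsets of $\Omega_0$.

It therefore suffices to find one point of $\Omega_0$ at which the complex Hessian of $u+|\zeta_1|^2$ is positive definite: (ii) then holds on a small ball $B$ around that point.

\smallskip
\emph{Step 3: maximality of $m$ provides such a point.}
Suppose that there is none. Subscripts $j$ and $\overline k$ on functions will denote $\partial_{\zeta_j}$ and $\partial_{\overline\zeta_k}$. The complex Hessians of $u$ and of $|\zeta_1|^2$ are both positive semidefinite, so at each point of $\Omega_0$ they have a common kernel vector $X\neq0$, necessarily with $X_1=0$. Since
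\[
u_{j\overline k}=\eta|r|^{\eta-1}\Bigl(r_{j\overline k}+(1-\eta)\frac{r_jr_{\overline k}}{|r|}\Bigr),
\]
this means that
\begin{equation}\label{kernel}
X_2r_{2\overline k}+X_3r_{3\overline k}+(1-\eta)\frac{r_{\overline k}}{|r|}\,(X_2r_2+X_3r_3)=0\qquad(k=1,2,3).
\end{equation}
We have $r_{2\overline3}=r_{3\overline3}=0$ and $r_3=b/2\neq0$, so the equation with $k=3$ gives $X_2r_2+X_3r_3=0$. We may thus normalize $X_2=1$, $X_3=-r_2/r_3$, and the other two equations become
\[
0=r_{2\overline k}-\frac{r_2}{r_3}\,r_{3\overline k}=r_3\Bigl(\frac{r_2}{r_3}\Bigr)_{\overline k}\qquad(k=1,2).
\]
Now $r_2/r_3=2H_2/b$ depends only on $(\zeta_1,\zeta_2)$, and $\Omega_0$ projects onto all of $\Delta\times\C$ because $b\neq0$. Hence
\[
p(\zeta_1,\zeta_2)=\frac{2\zeta_2H_2(\zeta_1,\zeta_2)}{m\,b(\zeta_1)}
\]
is holomorphic on $\Delta\times\C$. By homogeneity $p=O(|\zeta_2|^m)$ near $0$, and Euler's identity $mH=2\Re(\zeta_2H_2)$ says that $H=\Re(bp)$. So \eqref{taylor} yields
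\[
\rho\bigl(\Psi(w_1,w_2,-p(w_1,w_2))\bigr)=H-\Re(bp)+O(|w_2|^{m+1})=O(|w_2|^{m+1}).
\]
Therefore $w\mapsto\Psi(w_1,w_2,w_3-p(w_1,w_2))$ is a chart of order $m+1$, contrary to the choice of $m$.
\end{proof}

\section{A lower bound for the Bergman kernel}\label{bergman-sec}

We need H\"ormander's estimate \cite{Hor65} with a singular weight, in the form given in \cite{Dem82} and \cite{Blo05}. We state only the case of the equation $\dbar v=\dbar\chi$, writing its solution as $v=\chi-f$.

\begin{thm}[H\"ormander]\label{H}
Let $\varphi$ be plurisubharmonic on a bounded pseudoconvex domain $\Omega\subseteq\C^n$, let $\chi\in C_c^\infty(\Omega)$ be real-valued, and let $K=\supp d\chi$. If $\varphi$ is smooth near $K$ and $i\partial\chi\wedge\dbar\chi\leq i\partial\dbar\varphi$ on $K$, then there is a holomorphic function $f$ on $\Omega$ with
\[
\int_\Omega|\chi-f|^2e^{-\varphi}\leq\int_Ke^{-\varphi}.
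\]
\end{thm}

We keep the notation of Lemma \ref{structure}. Let $q$ be the center of $B$, and fix $\chi\in C_c^\infty(B)$ depending only on $|\zeta-q|$, with $0\leq\chi\leq1$ and $\chi=1$ near $q$.

\begin{lem}\label{bergman}
For every small $\delta>0$ there is a holomorphic function $f_\delta$ on $\Omega$ such that
\[
f_\delta(\Phi_\delta(q))=1\qquad\text{and}\qquad\|f_\delta\|_{L^2(\Omega)}\lesssim\delta^{m+1}.
\]
\end{lem}

In other words, the Bergman kernel of $\Omega$ on the diagonal is $\gtrsim\delta^{-2m-2}$ at $\Phi_\delta(q)$. This takes the place of the estimate on a slice that \cite{Dal18} draws from \cite{Cat89}.

\begin{proof}
The function $\ell(\zeta)=6\chi(\zeta)\log|\zeta-q|$ is nonpositive, compactly supported in $B$, plurisubharmonic near $q$, and smooth away from $q$. By Lemma \ref{structure}(ii) there is $A>0$, independent of $\delta$, such that $A\psi_\delta\circ\Phi_\delta+\ell$ is plurisubharmonic on $B$ and
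\[
i\partial\dbar(A\psi_\delta\circ\Phi_\delta+\ell)\geq i\partial\chi\wedge\dbar\chi\qquad\text{on }K=\supp d\chi.
\]
Extend $\chi_\delta=\chi\circ\Phi_\delta^{-1}$ and $\ell_\delta=\ell\circ\Phi_\delta^{-1}$ by zero to $\Omega$. Then $\varphi_\delta=A\psi_\delta+\ell_\delta$ is negative and plurisubharmonic on $\Omega$, and Theorem \ref{H} applies to $\varphi_\delta$ and $\chi_\delta$. It gives a holomorphic $f_\delta$ with
\[
\int_\Omega|\chi_\delta-f_\delta|^2e^{-\varphi_\delta}
\leq\int_{\Phi_\delta(K)}e^{-\varphi_\delta}
\leq\delta^{2m+2}\int_Ke^{AC-\ell}\lesssim\delta^{2m+2},
\]
where we used Lemma \ref{structure} and $q\notin K$.

Since $|\zeta-q|^{-6}$ is not integrable near $q$ in $\C^3$, the continuous function $\chi_\delta-f_\delta$ vanishes at $\Phi_\delta(q)$. Since $e^{-\varphi_\delta}\geq1$ and $\|\chi_\delta\|_{L^2(\Omega)}\lesssim\delta^{m+1}$, the bound on $\|f_\delta\|_{L^2(\Omega)}$ follows as well.
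\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof-sec}

By Lemma \ref{bergman}, the $\dbar$-closed forms $\alpha_\delta=\delta^{-m-1}f_\delta\,d\overline z_1$ are bounded in $L^2(\Omega)$. The functions $g_\delta=\dbar^*N_1\alpha_\delta$ solve $\dbar g_\delta=\alpha_\delta$. Put $G_\delta=\delta^{m+1}g_\delta\circ\Phi_\delta$. By Lemma \ref{structure}(i),
\[
\dbar G_\delta=(f_\delta\circ\Phi_\delta)\,d\overline\zeta_1\quad\text{on }B,\qquad
\|G_\delta\|_{L^2(B)}=\|g_\delta\|_{L^2(\Phi_\delta(B))}.
\]
The holomorphic function $f_\delta\circ\Phi_\delta$ equals $1$ at $q$, and $\chi$ is radial about $q$. The mean value property and an integration by parts give
\[
\int_B\chi=\int_B\chi\,(f_\delta\circ\Phi_\delta)=-\int_BG_\delta\,\partial_{\overline\zeta_1}\chi .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{mass}
\|g_\delta\|_{L^2(\Phi_\delta(B))}\gtrsim1.
\end{equation}

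If $N_1$ were compact, then so would be $\dbar^*N_1$, because $\|\dbar^*N_1\alpha\|^2\leq\langle N_1\alpha,\alpha\rangle$ for every square-integrable $(0,1)$-form $\alpha$. Along some sequence $\delta\to0$ the functions $g_\delta$ would then converge in $L^2(\Omega)$ to a function $g$. The volume of $\Phi_\delta(B)$ tends to $0$, so along this sequence
\[
\|g_\delta\|_{L^2(\Phi_\delta(B))}\leq\|g_\delta-g\|_{L^2(\Omega)}+\|g\|_{L^2(\Phi_\delta(B))}\longrightarrow0.
\]
This contradicts \eqref{mass}. Hence $N_1$ is not compact. \qed

\end{document}
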